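# Splitting the Euler class: a short proof of the Farber–Weinberger theorem on sphere bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Weinberger bounded the parametrized topological complexity of an oriented sphere bundle below by the height of an Euler class plus one, and above by a sectional category plus one. They showed that the bounds agree in a range of dimensions. We give a short proof of the whole theorem. Their proof of the lower bound, and Crabb's later one, identify the ideal of zero-divisors with the cohomology of a Thom space and compute products there. We replace that identification and computation by one application of the Mayer–Vietoris sequence.

## 1. The theorem

Let $\xi\colon E\to B$ be an oriented Euclidean vector bundle of rank $q=n+1\ge 2$ over a nonempty space $B$. Let $X\to B$ be its unit sphere bundle, and put
$$Y=X\times_BX,\qquad p\colon Y\to X,\quad p(x,y)=x,\qquad \Delta\colon X\to Y,\quad \Delta(x)=(x,x).$$

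A *rule* on an open set $U\subset Y$ is a continuous map $\gamma\colon U\times[0,1]\to X$ such that $\gamma(x,y,\cdot)$ is a path from $x$ to $y$ within their common fibre. The *parametrized topological complexity* $\mathsf{TC}[X\to B]$ of Cohen, Farber and Weinberger [1] is the least $k$ such that $Y$ is covered by $k+1$ open sets that have rules.

Let $T\to X$ be the oriented rank $n$ vector bundle whose fibre at $x$ is $x^\perp\subset E_{\xi(x)}$. Its unit sphere bundle is denoted $\ddot\xi$ in [5]. The *sectional category* $\mathsf{secat}(\ddot\xi)$ is the least $m$ such that $X$ is covered by $m+1$ open sets over each of which $T$ has a continuous unit section.

Cohomology is singular, with integer coefficients. Let $e\in H^n(X)$ be the Euler class of $T$, and let
$$h=\sup\{j\ge 0: e^j\neq0\}$$
be its *height*, where $e^0=1$. All three invariants may be infinite.

**Theorem** (Farber–Weinberger [5, Theorem 14]). *One has*
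$$h+1\ \le\ \mathsf{TC}[X\to B]\ \le\ \mathsf{secat}(\ddot\xi)+1.$$
*If $B$ is a CW complex with $\dim B\le (q-1)h$, both inequalities are equalities.*

## 2. Earlier proofs, and what is new

The main work is in the lower bound. Call $z\in H^*(Y)$ a *zero-divisor* if $\Delta^*z=0$. The proofs discussed here, including ours, use the standard principle that $\mathsf{TC}\le k$ forces every product of $k+1$ zero-divisors to vanish [9, 3, 1]. They differ in how they relate such products to $e$.

* **Farber and Weinberger** [5, Theorem 11] determine the ring $H^*(Y)$. They normalize a Leray–Hirsch generator, identify a quotient of $Y$ with the Thom space of $T$, and recognize the generator as the Thom class. They then compute its square, change generators, and compute all powers. Farber and Paul [4, §6] use the same method for the sequential version of the theorem.

* **Crabb** [2, Proposition 2.6] gives the shortest earlier argument known to me. He works over a compact ENR, in twisted stable cohomotopy, where he obtains a finer bound. He constructs a relative homeomorphism from the disc–sphere pair of $T$ to $(Y,\Delta(X))$ [2, Lemma 2.1]. He then embeds the cohomology of the Thom space in that of $Y$ by a split exact sequence, and applies the formula for the powers of the Thom class.

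Both routes rest on the same structure theorem: the zero-divisors form the reduced cohomology ring of the Thom space of $T$. This remains so if Crabb's argument is translated into ordinary cohomology.

**What is new** is a proof of the lower bound that does not need this structure theorem. It rests on the observation that the component of $y$ perpendicular to $x$ is nonzero unless $y=\pm x$. By Mayer–Vietoris, it follows that
$$p^*e=(\text{a zero-divisor})+(\text{a class that annihilates all zero-divisors}),$$
and the bound follows without identifying either summand.

The Thom space and Thom class of $T$ never appear, and no generator of the ideal of zero-divisors has to be identified or squared. The lower bound uses only two properties of the Euler class: it is natural, and it vanishes when there is a nowhere zero section. We do use the textbook Gysin sequence, which is a consequence of the Thom isomorphism. It is applied only to $p$, and says nothing about $T$ or $e$.

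The upper bound and the equality case are included for completeness. They are small variants of arguments in [5] and [2, Theorem 2.2 and Remark 2.3]. Like Crabb, we use open sets and sections of Whitney sums directly. This avoids two results used in [5]: the replacement of open covers by partitions, which is stated there for ANRs, and Schwarz's theorem on fibrewise joins. Both inequalities are proved for an arbitrary base $B$.

## 3. Textbook facts

**(A) Products.** *If open sets $U_0,\dots,U_k$ cover a space $Y$ and $z_i\in H^*(Y)$ vanishes on $U_i$, then $z_0\cdots z_k=0$.*

Indeed, $z_i$ lifts to $H^*(Y,U_i)$, so the product lifts to $H^*(Y,Y)=0$ [7, §3.2].

**(B) Mayer–Vietoris.** *If open sets $W,W'$ cover $Y$ and $z\in H^*(Y)$ vanishes on $W\cap W'$, then $z=v+v'$ with $v|_W=0$ and $v'|_{W'}=0$.*

Indeed, the classes $0$ on $W$ and $z|_{W'}$ on $W'$ agree on the intersection. So they are the restrictions of some $v\in H^*(Y)$ [7, §3.1]. Put $v'=z-v$.

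**(C) Gysin sequence** [8, Theorem 12.2]. *For the unit sphere bundle $p\colon Y\to X$ of an oriented vector bundle of rank $n+1$, there is an exact sequence*
$$H^j(X)\xrightarrow{p^*}H^j(Y)\xrightarrow{p_!}H^{j-n}(X)\longrightarrow H^{j+1}(X)\xrightarrow{p^*}H^{j+1}(Y).$$
*Its maps are $H^*(X)$-linear up to sign. In particular, $p_!(z\cdot p^*a)=\pm\,p_!(z)\cdot a$.*

**(D) Euler classes** [8, §9]. *The Euler class is natural, is multiplicative under Whitney sums, and vanishes for a bundle with a nowhere zero section.*

**(E) Obstruction theory** [8, §12, Theorem 12.5]. *An oriented vector bundle of rank $r\ge1$ over a CW complex of dimension at most $r$ has a nowhere zero section if its Euler class vanishes.*

For $r=1$ this holds because the bundle is trivial. Fact (E) is used only in the equality case.

## 4. Proof of the theorem

If $a,b$ are unit vectors in one fibre and $b\ne-a$, the *arc* from $a$ to $b$ is the path
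$$t\longmapsto\frac{(1-t)a+tb}{\|(1-t)a+tb\|}.$$
It is continuous in $(a,b,t)$. The sets
$$W=\{(x,y)\in Y: y\ne-x\},\qquad W'=\{(x,y)\in Y: y\ne x\}$$
cover $Y$. They are open, since they are defined by $\langle x,y\rangle>-1$ and $\langle x,y\rangle<1$ respectively. The set $W$ contains the diagonal, and arcs give a rule on it.

### The lower bound

Suppose that $Y$ is covered by open sets $U_0,\dots,U_k$ with rules. We show that $e^k=0$, which means $h+1\le k$. First note:

$$\text{A zero-divisor vanishes on every open set that has a rule.}\tag{1}$$

Indeed, a rule $\gamma$ on $U$ gives a homotopy $(x,y,t)\mapsto(x,\gamma(x,y,t))$ from $\Delta\circ p|_U$ to the inclusion $U\hookrightarrow Y$.

*Step 1: split the Euler class.* On $W\cap W'$, the vector $y-\langle x,y\rangle x$ is a nowhere zero section of $p^*T$. So $p^*e$ vanishes there, and (B) gives
$$p^*e=v+v',\qquad v|_W=0,\qquad v'|_{W'}=0.$$
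Since $W$ contains the diagonal, $v$ is a zero-divisor.

*Step 2: multiply by a zero-divisor.* Let $u$ be any zero-divisor. For each $j\ge0$, the class $uv^j$ vanishes on $W$ by (1), so $uv^jv'=0$ by (A). Hence $uv^j\cdot p^*e=uv^{j+1}$, and by induction
$$u\cdot p^*(e^k)=uv^k=0.\tag{2}$$
The last equality holds by (A), because (1) shows that $u$ vanishes on $U_0$ and $v$ vanishes on each of $U_1,\dots,U_k$.

*Step 3: cancel $u$.* The map $p$ is the unit sphere bundle of the pullback of $\xi$ to $X$. Since $p\circ\Delta=\mathrm{id}$, the map $p^*$ is injective. By (C) there is therefore $z\in H^n(Y)$ with $p_!z=1$. The class $u=z-p^*\Delta^*z$ is a zero-divisor, and $p_!u=1$ because $p_!p^*=0$. Applying $p_!$ to (2) gives $e^k=0$. ∎

### The upper bound

Suppose that open sets $A_1,\dots,A_k$ cover $X$ and that $s_i$ is a unit section of $T$ over $A_i$. Put $U_0=W$ and
$$U_i=\{(x,y)\in Y: x\in A_i,\ \langle s_i(x),y\rangle>-1\},\qquad 1\le i\le k.$$

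These sets are open. They cover $Y$: a pair outside $W$ has the form $(x,-x)$, and it lies in $U_i$ whenever $x\in A_i$, since $s_i(x)\perp x$.

For $i\ge1$, a rule on $U_i$ is to follow the arc from $x$ to $s_i(x)$ and then the arc from $s_i(x)$ to $y$. Thus $\mathsf{TC}[X\to B]\le k$. If $\mathsf{secat}(\ddot\xi)$ is finite, take $k=\mathsf{secat}(\ddot\xi)+1$. Otherwise there is nothing to prove. ∎

### The equality case

If $h=\infty$, the inequalities make all three quantities infinite. Otherwise put $k=h+1$. The bundle $T^{\oplus k}$ has Euler class $e^k=0$, and by hypothesis its rank satisfies
$$nk\ \ge\ \dim B+n.$$
By (E), applied as in the note below, it has a nowhere zero section $(s_1,\dots,s_k)$. The $k$ open sets $\{s_i\ne0\}$ cover $X$ and carry the unit sections $s_i/\|s_i\|$. Hence $\mathsf{secat}(\ddot\xi)+1\le h+1$, and both inequalities are equalities. ∎

*Note on applying (E).* We used the following routine fact, which is implicit in [5]: $X$ is paracompact and is homotopy equivalent to a CW complex $K$ of dimension at most $\dim B+n$.

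Paracompactness holds because $X$ is a bundle with compact fibre over a CW complex. For the dimension, the bundle is trivial when pulled back along each characteristic map of $B$. So each $j$-cell of $B$ contributes to $X$ a copy of $D^j\times S^n$ attached along $\partial D^j\times S^n$. This amounts to attaching a $j$-cell and then a $(j+n)$-cell. Making the attaching maps cellular at each of the finitely many stages produces $K$.

Let $f\colon K\to X$ be a homotopy equivalence with homotopy inverse $g$. By (E), $f^*T^{\oplus k}$ has a nowhere zero section. Therefore so does $g^*f^*T^{\oplus k}$, which is isomorphic to $T^{\oplus k}$ because $X$ is paracompact.

## 5. Two remarks

**The splitting for a single sphere.** Let $B$ be a point and let $n$ be even. Let $a,b\in H^n(S^n\times S^n)$ be the orientation classes of the two factors. Then the splitting in Step 1 is
$$p^*e=2a=(a-b)+(a+b).$$
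With $u=b-a$, Step 2 gives $uv=2ab\neq0$. This is Farber's original proof that $\mathsf{TC}(S^n)\ge2$ [3], in the reduced normalization used here.

**Non-orientable bundles.** The upper bound did not use the orientation. With $\mathbb Z/2$ coefficients, the Gysin sequence holds for every sphere bundle, and the top Stiefel–Whitney class is natural and vanishes when there is a nowhere zero section. So the same three steps show, for any $\xi$ of rank $n+1\ge2$, that $\mathsf{TC}[X\to B]\le k$ implies $w_n(T)^k=0$. Compare [6, Theorem 2].
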